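# Logarithmic corrections to quadrupole-conserving dynamics in the non-commutative plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crystal in the non-commutative plane that conserves dipole and quadrupole moments has a phonon with cubic dispersion. Tree-level power counting has suggested that thermal fluctuations leave this mode strongly damped, with dynamical exponent $z\approx3$. We determine its asymptotic behavior for generic centrosymmetric crystals at low temperature. The long-distance theory is a sigma model on area-preserving maps, with seven marginal couplings. We compute their one-loop renormalization group flow and prove that every trajectory becomes weakly coupled and isotropic. The phonon frequency scales as $k^3\sqrt{\ln(1/k)}$ and its linewidth as $k^3/\sqrt{\ln(1/k)}$, with amplitudes fixed by the temperature and bulk modulus. Thus $z=3$ up to logarithms, and the phonon is asymptotically sharp. Density correlations in physical space are nevertheless broadened, by slow shear fluctuations.

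## 1. Introduction

Multipolar conservation laws lead to new kinds of hydrodynamics [1], and in several cases thermal fluctuations destabilize the linearized theory [2,3]. Zane and Lucas [4] recently studied particles in the non-commutative plane with symmetry group $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$; the same algebra appears in [5]. Their crystals have a phonon with $\omega\sim k^3$, damped at a rate $k^6$ in linear response. They argued that a cubic compressional nonlinearity is relevant, and estimated at tree level that it leads to $\omega\sim k^3-\mathrm ik^3$. Their simulations were consistent with $z\approx3$. We know of no treatment beyond this estimate.

In this paper we find the endpoint of the instability. We consider classical crystals with fixed connectivity and an inversion center, at low temperature $T$. We assume that the only soft mode is the phonon at $k=0$, with
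$$\omega^2\approx aP(k),\qquad P(k)>0\ \text{ for }k\ne0 .\tag{1.1}$$
Here $a$ is the isothermal bulk modulus and $P$ is a homogeneous sextic polynomial. No rotational symmetry is assumed.

We will show that a metric of unit determinant emerges at long distances. Measure $|k|$ in this metric and let $\ell=\ln(\Lambda/|k|)$, with $\Lambda$ a microscopic cutoff. The phonon pole is at $\omega=\pm\omega_k-\mathrm i\Gamma_k$, where
$$\boxed{\ \omega_k\simeq\sqrt{\frac{3aT}{2\pi}}\;|k|^3\,\ell^{1/2},\qquad \frac{\Gamma_k}{\omega_k}\simeq\frac{3\mathcal I}{64\,\ell}\ }\tag{1.2}$$
as $k\to0$. The number $\mathcal I\approx0.025$ is the integral (6.4), and relative corrections are $\mathrm O(\ell^{-3/4})$. The microscopic stiffness $P$ has dropped out of the amplitudes.

This confirms the power $z=3$, but changes its explanation. The damping comes from geometric nonlinearities required by the symmetry, while the compressional nonlinearity of [4] is subleading. The ratio $\Gamma_k/\omega_k$ also tends to zero.

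Several ingredients have precedents. Du, Moroz, Nguyen and Son [6] described the quadratic Tkachenko mode by exponentiating an area-preserving generator, and we use the same parametrization. Logarithms caused by symmetry-enforced nonlinearities are familiar from smectics [7]. Quantum solids whose shear modulus is tuned to zero were studied in [8]; they have a different symmetry, and $z=2$ at tree level. The Brownian motion on $\mathrm{SL}(2,\mathbb R)$ that we meet below also arises for diffusion in a random incompressible flow [9].

Our derivation of (1.2) is a perturbative renormalization group (RG) calculation, controlled by a coupling that flows to zero. It is not a mathematical construction of the lattice dynamics. The global analysis of the one-loop flow, in Sections 5.1–5.3, is a rigorous proof.

Section 2 identifies the scaling theory, and Section 3 gives its vertices. Section 4 derives the one-loop flow, which is solved in Section 5. Section 6 computes the linewidth, and Section 7 treats density correlations.

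## 2. Effective field theory

### 2.1 Invariant building blocks

Let $X(\sigma,t)$ be the position of the particle with label $\sigma\in\mathbb R^2$. Hamilton's equations are $\partial_tX_i=\epsilon_{ij}\,\delta H/\delta X_j$. Write
$$F_{iI}=\partial_IX_i,\qquad [f,g]=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g .$$
As in [4], the basic invariants are
$$\mathcal J=\det F=[X_1,X_2],\qquad \nu_{IJK}=\partial_IX\times\partial_J\partial_KX .\tag{2.1}$$
All other local invariants are built from these and their derivatives. A shear modulus is therefore forbidden at every temperature.

We use periodic boundary conditions, with mean area $\mathcal J=1$. Inversion, $X(\sigma)\to-X(-\sigma)$, reverses $\nu$ and so excludes the terms $\nu$ and $(\mathcal J-1)\nu$. Dropping total derivatives,
$$H=\int \mathrm d^2\sigma\left[\frac a2(\mathcal J-1)^2+\frac{a'}3(\mathcal J-1)^3+\cdots\right]+E,\qquad E=\frac12\int \mathrm d^2\sigma\,B(\nu,\nu),\tag{2.2}$$
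where $B$ is a quadratic form.

### 2.2 The scaling limit

A longitudinal displacement costs energy $k^2|\phi_L|^2$, while a transverse one costs $k^4|\phi_T|^2$. A dimensionless thermal weight thus requires $\phi_L$ to have dimension $0$ and $\phi_T$ to have dimension $-1$. The estimate in [4] assigned dimension zero to both.

With the corrected assignment, $F$ is dimensionless, so all of its powers must be kept. The invariants $\mathcal J-1$ and $\nu$ have dimension one. Hence $a$ and $B$ are marginal, and $a'$ is irrelevant.

Set $\psi=a(\mathcal J-1)$ and drop $a'$. Hamilton's equations become
$$\partial_tX_i=[\psi,X_i]+\epsilon_{ij}\frac{\delta E}{\delta X_j},\qquad \frac{\partial_t\psi}{a}=-\left[X_i,\frac{\delta E}{\delta X_i}\right].\tag{2.3}$$
The second equation follows from the first and the Jacobi identity.

In the first equation, $[\psi,X]$ has dimension two and $\delta E/\delta X$ has dimension three. We may therefore discard the latter, and likewise set $\mathcal J=1$ inside $E$. What remains is the Euler–Lagrange system of
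$$L=\int \mathrm d^2\sigma\,\frac{\psi^2}{2a}-E[X],\qquad \partial_tX=[\psi,X],\qquad \mathcal J=1,\tag{2.4}$$
under variations $\delta X=[\chi,X]$. This is a sigma model on the group of area-preserving maps, and it is classically scale invariant with $z=3$.

The momentum in (2.4) is the conserved area density $\psi/a$. In the Gibbs state it is white noise of variance $T/a$, independent of $X$. Thus $a$ does not run.

### 2.3 The dispersion relation fixes all couplings

Since $\nu_{12K}-\nu_{21K}=\partial_K\mathcal J$, the tensor $\nu$ is totally symmetric when $\mathcal J=1$. It has four components, so $B$ has ten coefficients.

Three combinations drop out. The $2\times2$ minors of
$$\begin{pmatrix}\nu_{111}&\nu_{112}&\nu_{122}\\ \nu_{112}&\nu_{122}&\nu_{222}\end{pmatrix}$$
are $X_{,11}\times X_{,12}$, $X_{,11}\times X_{,22}$ and $X_{,12}\times X_{,22}$. These are total derivatives, because
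$$\partial_1\nu_{IJ2}-\partial_2\nu_{IJ1}=X_{,I1}\times X_{,J2}+X_{,J1}\times X_{,I2}.$$
They span the kernel of the map from $B$ onto the seven-dimensional space of sextics $P(k)=B(k^{\otimes3},k^{\otimes3})$. So the nonlinear energy $E$ depends only on $P$.

Every sextic is a finite signed sum of sixth powers. Denoting this weighted sum over vectors $v$ by $\langle\cdot\rangle_v$, we may write
$$P(k)=\langle(k\cdot v)^6\rangle_v,\qquad E=\frac12\int \mathrm d^2\sigma\,\langle\nu(v)^2\rangle_v,\qquad \nu(v)=\partial_vX\times\partial_v^2X .\tag{2.5}$$

### 2.4 A lattice example

Take a triangular lattice with bond vectors $e_1+e_2+e_3=0$ and $e_1\times e_2=1$. With $\mathcal A$ denoting signed area, let
$$H=\sum_{\triangle}\left(\mathcal A_\triangle-\tfrac12\right)^2+\zeta\sum_{\sigma,j}\mathcal A(X_{\sigma-e_j},X_\sigma,X_{\sigma+e_j})^2 .\tag{2.6}$$
To first order in gradients, the two types of triangle have areas $\frac12\mathcal J\pm\frac1{12}\sum_j\nu(e_j)$. A collinear triple has area $\frac12\nu(e_j)$. With $k_j=k\cdot e_j$, this gives
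$$a=1,\qquad P=\tfrac14(k_1k_2k_3)^2+\tfrac\zeta2\left(k_1^6+k_2^6+k_3^6\right).$$

For $\zeta>0$, the second sum in (2.6) stiffens both polarizations at every nonzero point of the Brillouin zone, so our assumptions hold. The model simulated in [4] has $\zeta=0$ and does not satisfy (1.1). We return to it in Section 8.

## 3. Phonon interactions

We solve the constraint by writing $X=\mathrm e^{[\chi,\,\cdot\,]}\sigma$. Then
$$\psi=\dot\chi+\tfrac12[\chi,\dot\chi]+\tfrac16[\chi,[\chi,\dot\chi]]+\cdots,\qquad \int\psi^2=\int\left(\dot\chi^2-\tfrac1{12}[\chi,\dot\chi]^2+\cdots\right).\tag{3.1}$$

Let $\xi=(-\partial_2\chi,\partial_1\chi)$. Under $\delta X=\xi\cdot\partial X$, differentiation of (2.5) gives
$$\delta\nu(v)=\partial_v^3\chi+\mathcal L\nu(v),\qquad \mathcal L=\xi\cdot\partial_\sigma+(\partial_v\xi)\cdot\frac{\partial}{\partial v}.$$
Integrating along the flow,
$$\nu(v)=\left(1+\tfrac12\mathcal L+\tfrac16\mathcal L^2+\cdots\right)\partial_v^3\chi .\tag{3.2}$$

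In the polynomials of this section, a wave vector stands for its dot product with $v$. Set $w=k\times q$, and consider a polynomial multiplying $\mathrm e^{\mathrm i(mk+nq)\cdot\sigma}$. The modes $\chi_{\pm k}$ and $\chi_{\pm q}$ in $\mathcal L$ shift its momentum, and act on it by
$$-w(\pm n+k\partial_q)\qquad\text{and}\qquad w(\pm m+q\partial_k),$$
respectively. The coefficients of $\chi_k$, $\chi_k\chi_q$ and $\chi_k\chi_q\chi_{-q}$ in (3.2) are then
$$\nu_k=-\mathrm ik^3,\qquad \nu_{k,q}=\frac{\mathrm iw}2(q-k)(q^2+4kq+k^2),\qquad \nu_{k,q,-q}=\frac{\mathrm iw^2}3(k^3-9kq^2).\tag{3.3}$$
The last is $-\mathrm i/6$ times a sum over six orderings. Two give $w^2(6kq^2-k^3)$ each, two give $w^2(3kq^2\mp2q^3)$, and two vanish.

The quadratic theory has $\omega_k^2=aP(k)$ and $\langle|\chi_k|^2\rangle=T/P(k)$. For $k+q+r=0$, the coefficient of $\chi_k\chi_q\chi_r$ in $E$ is
$$V_3=\Big\langle\sum_{\rm cyclic}\nu_r\nu_{k,q}\Big\rangle_v=\frac32\,w\,\big\langle kqr\,(k-q)(q-r)(r-k)\big\rangle_v .\tag{3.4}$$
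The coefficient of $\chi_k\chi_{-k}\chi_q\chi_{-q}$ is
$$\begin{aligned}V_4&=\big\langle|\nu_{k,q}|^2+|\nu_{k,-q}|^2+2\nu_{-k}\nu_{k,q,-q}+2\nu_{-q}\nu_{q,k,-k}\big\rangle_v\\ &=w^2\Big\langle\tfrac{15}2k^2q^2(k^2+q^2)-\tfrac16(k^6+q^6)\Big\rangle_v .\end{aligned}\tag{3.5}$$

It will help to put $q=Q-k/2$ and $r=-Q-k/2$, and to let a prime denote $k\cdot\partial_Q$. Then (3.4) becomes
$$V_3=-3w\Big\langle kQ\big(Q^2-\tfrac14k^2\big)\big(Q^2-\tfrac94k^2\big)\Big\rangle_v=-w\left[\tfrac12P'-\tfrac1{16}P'''+\tfrac3{1280}P^{(5)}\right](Q).\tag{3.6}$$

## 4. Renormalization at one loop

### 4.1 The self-energy

Write the inverse response function as $P(k)-\omega^2/a+\Sigma(k,\omega)$. Let $\int_q=\int \mathrm d^2q/(2\pi)^2$ and $\Omega_\pm=\omega_q\pm\omega_r$.

The cubic vertex exerts a force whose correlator is
$$\frac{T^2}2\int_q\frac{V_3^2}{P(q)P(r)}\cos\omega_qt\,\cos\omega_rt .$$
The classical fluctuation-dissipation theorem converts this into a response. Adding the thermal averages of the quartic terms (3.1) and (3.5), we obtain
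$$\Sigma=\frac T2\int_q\frac{V_4+\frac{w^2}{6a}(\omega^2+\omega_q^2)}{P(q)}-\frac T4\int_q\frac{V_3^2}{P(q)P(r)}\sum_\pm\frac{\Omega_\pm^2}{\Omega_\pm^2-(\omega+\mathrm i0)^2}.\tag{4.1}$$

Define the shear generator
$$N_q=(k\times q)\,q\cdot\partial_k .$$
On shell, the first numerator in (4.1) reduces to
$$\tfrac{15}2w^2\langle k^4q^2+k^2q^4\rangle_v=\tfrac14N_q^2P(k)+\tfrac14w^2(k\cdot\partial_q)^2P(q).\tag{4.2}$$

The on-shell self-energy is infrared finite. For $|q|\ll|k|$, permuting the legs in (3.6) gives
$$V_3^2=\tfrac14w^2\left[P(k+q)-P(k)+\mathrm O(q^3)\right]^2 .$$
The region of small $r$ contributes equally. Together, the two regions give
$$-\frac T4\int_q\frac{w^2\,[P(k+q)-P(k)]}{P(q)}$$
plus convergent terms. The part linear in $q$ is odd and integrates to zero. The quadratic part cancels the first term of (4.2).

### 4.2 The ultraviolet logarithm

For $|Q|\gg|k|$, equation (3.6) shows that $V_3$ is proportional to $w\,\Omega_+\Omega_-$ at leading order. The frequency-dependent part of the second integral in (4.1) therefore falls off as $w^2\omega^2/P(Q)\sim Q^{-4}$, and converges. To find the divergence we may replace the sum over $\pm$ by $2$.

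The integrand of $\frac T2\int_Q$ is then
$$\frac{w^2}{P}\left(\tfrac14P''+\tfrac1{48}P^{(4)}\right)-\frac{V_3^2}{P(Q+k/2)\,P(Q-k/2)} .$$
The last denominator is $P^2[1+\frac14(\ln P)''+\cdots]$.

The term of degree zero in $Q$ is $\frac14w^2(\ln P)''$, a total derivative since $w'=0$. Its surface term would be a shear modulus, and is absent for any regulator that respects the symmetry, such as the lattice.

The term of degree $-2$ is
$$w^2\left[\frac{P^{(4)}}{48P}+\frac{P'P'''}{16P^2}+\frac{(\ln P)'^2(\ln P)''}{16}\right]=\frac{w^2P^{(4)}}{12P}+\left(w^2\left[\frac{(\ln P)'^3}{48}-\frac{P'''}{16P}\right]\right)'.\tag{4.3}$$
The total derivative again gives no logarithm. Finally,
$$\tfrac1{12}P^{(4)}(Q)=30\langle k^4Q^2\rangle_v=(Q\cdot\partial_k)^2P(k).$$
The coefficient of $\ell=\ln(\Lambda/|k|)$ in $\Sigma$ is thus a sextic in $k$. By Section 2.3, it determines the running of all the interactions:
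$$\boxed{\ \partial_\tau P(k)=\int_0^{2\pi}\frac{\mathrm d\theta_q}{2\pi}\,\frac{N_q^2P(k)}{P(q)},\qquad \tau=\frac{T\ell}{4\pi}\ }\tag{4.4}$$
where $q$ is a unit vector.

For $P=b|k|^6$, the angular average of $N_q^2|k|^6$ is $6|k|^6$. Hence
$$\frac{\mathrm db}{\mathrm d\ell}=\frac{3T}{2\pi}.\tag{4.5}$$
The loop expansion parameter $T/b$ decreases at long distances.

### 4.3 A check from the sum rule

We can check (4.4) without using the vertices, through a classical version of the projected $f$-sum rule [10]. The variable
$$O=\int \mathrm d^2\sigma\,\frac\psi a\cos(K\cdot X)$$
measures the physical density at wave vector $K$. It commutes with the kinetic energy and generates a transverse shear wave in physical space.

Under this flow, $\nu(v)$ changes exactly linearly, at the rate $\pm(K\cdot Fv)^3\sin(K\cdot X)$. Integration by parts in the Gibbs measure equates $\langle\dot O^2\rangle$ with $T$ times the mean second derivative of $E$ along the flow. Therefore
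$$\frac{\langle\dot O^2\rangle}{\langle O^2\rangle}=a\,\big\langle P(F^{\mathsf T}K)\big\rangle .\tag{4.6}$$

Now $\langle F\rangle=1$, and a mode $\chi_q$ shifts $F^{\mathsf T}K$ by $(K\times q)\,q\,\chi_q$. To first order in $T$, the average on the right is
$$P(K)+\frac T2\int_q\frac{N_q^2P(K)}{P(q)},$$
which has precisely the logarithm (4.4). Physically, the stiffness grows because it is averaged over the random shears made by shorter waves.

## 5. Solution of the flow

Equation (4.4) is covariant under $P\to P\circ S$ for $S\in\mathrm{SL}(2,\mathbb R)$, since its integrand has degree $-2$ in $q$. We call a choice of $S$ a frame.

We will prove the following statement. *For every positive initial sextic, the solution of (4.4) exists and is positive for all $\tau\geq0$. Moreover, there is a positive quadratic form $G$, with $\det G=1$, such that*
$$P_\tau(k)=6\tau\,G(k)^3\left[1+\mathrm O(\tau^{-3/4})\right]\tag{5.1}$$
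*uniformly in the direction of $k$.*

### 5.1 Angular harmonics

Write $P=|k|^6p(\theta)$ and $u=1/p$. Then (4.4) reads
$$\partial_\tau p=\int\frac{\mathrm d\phi}{2\pi}\,u(\theta+\phi)\sin^2\!\phi\left[30p\cos^2\!\phi+10\,\partial_\theta p\,\sin\phi\cos\phi+(6p+\partial_\theta^2p)\sin^2\!\phi\right].\tag{5.2}$$
At a minimum of $p$ the right side is positive, so $\min p$ increases. Thus $u$ stays bounded, $p$ grows at most exponentially, and the solution is global.

With $z=\mathrm e^{2\mathrm i\theta}$, expand $p=\sum_{|m|\le3}p_mz^m$ and $u=\sum_m u_mz^m$. The harmonics of (5.2) are
$$\begin{aligned}
\partial_\tau p_0&=6u_0p_0+4\,\mathrm{Re}(u_1\bar p_1)-10\,\mathrm{Re}(u_2\bar p_2),\\
\partial_\tau p_1&=\tfrac92u_0p_1-\tfrac32u_1p_0+\tfrac{15}2\bar u_1p_2-3u_2\bar p_1-\tfrac{15}2\bar u_2p_3,\\
\partial_\tau p_2&=-3u_1p_1+15\bar u_1p_3-\tfrac32u_2p_0,\\
\partial_\tau p_3&=-\tfrac{15}2u_0p_3-\tfrac52u_1p_2-\tfrac12u_2p_1 .
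\end{aligned}\tag{5.3}$$

There is a preferred frame. Consider
$$f(S)=\int\frac{\mathrm d\theta_q}{2\pi}\frac{|Sq|^4}{P(q)}$$
as a function on the hyperbolic plane $\mathrm{SO}(2)\backslash\mathrm{SL}(2,\mathbb R)$. It diverges at infinity. Along a unit-speed geodesic through the identity, $|Sq|^2=\cosh t+\sinh t\cos2(\theta_q-\phi)$, so
$$f'(0)=2\,\mathrm{Re}(u_1\mathrm e^{2\mathrm i\phi}),\qquad f''(0)=3u_0+\mathrm{Re}(u_2\mathrm e^{4\mathrm i\phi})\ge2u_0 .\tag{5.4}$$
By covariance, $f$ is strictly convex everywhere. It therefore has a unique minimum $h$, which depends smoothly on $P$.

We call the corresponding frame *balanced*. It is characterized by $u_1=0$ and is unique up to rotations. In this frame, define
$$A=\frac{|u_2|}{u_0}<1,\qquad \mathrm ds=u_0\,\mathrm d\tau .\tag{5.5}$$
For the rest of this section, dots denote derivatives with respect to $s$.

The moments $u_{-2},\dots,u_2$ are the components of a quartic tensor, and an infinitesimal shear mixes $u_m$ only with $u_{m\pm1}$. When $u_1=0$, such a shear leaves $u_0$ and $u_2$ unchanged to first order. So $\dot A$ can be computed in a fixed frame that is balanced at the instant considered.

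### 5.2 A decreasing measure of anisotropy

We use the Bernstein–Szegő parametrization [11]. Any strictly positive trigonometric polynomial $p$ of degree at most three in $z$ is a positive multiple of $|\Phi_3^*|^2$, where on $|z|=1$
$$\Phi_0^*=1,\qquad \Phi_{n+1}^*=\Phi_n^*-\alpha_nz^{n+1}\overline{\Phi_n^*}.$$
The numbers $(\alpha_0,\alpha_1,\alpha_2)=(\gamma,\alpha,\beta)$ are the first Verblunsky coefficients of the measure $u\,\mathrm d\theta$. They lie in the open unit disc, depend smoothly on $p$, and obey
$$\frac{u_1}{u_0}=\gamma,\qquad \frac{u_2}{u_0}=\gamma^2+\alpha(1-|\gamma|^2).$$

Put $\delta=\gamma-\alpha\bar\gamma$ and $\eta=\beta/(1+|\beta|^2)$, so that $|\eta|<\frac12$. With $\Phi=1-\delta z-\alpha z^2$, the parametrization is
$$p=c\left[|\Phi|^2-2\,\mathrm{Re}(\eta z^3\bar\Phi^2)\right],\qquad c>0 .$$
In terms of $Y=c\eta$, the harmonics are
$$\begin{aligned}
p_0&=c(1+|\alpha|^2+|\delta|^2)-4\,\mathrm{Re}(Y\bar\alpha\bar\delta),& p_2&=-c\alpha+2Y\bar\delta,\\
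p_1&=-c(\delta-\alpha\bar\delta)+2\bar\alpha Y-\alpha^2\bar Y-Y\bar\delta^2,& p_3&=-Y .
\end{aligned}\tag{5.6}$$

At a given instant, choose the frame so that $\delta=0$ and $\alpha=A\geq0$. Equations (5.3) become
$$\begin{aligned}
\dot p_0&=c(6+16A^2),& \dot p_2&=-\tfrac32cA(1+A^2),\\
\dot p_1&=\left(\tfrac{33}2A+3A^3\right)Y-\tfrac{21}2A^2\bar Y,& \dot Y&=\left(A^2-\tfrac{15}2\right)Y-\tfrac12A^3\bar Y .
\end{aligned}\tag{5.7}$$

We compare these with the derivatives of (5.6). Let $e=\dot\alpha-2\eta\dot{\bar\delta}$. The equations for $p_2$ and $p_0$ give
$$\frac{\dot c}{c}A+e=\tfrac32A(1+A^2),\qquad \frac{\dot c}c(1+A^2)+2A\,\mathrm{Re}\,e=6+16A^2 .$$
Hence $e$ is real, and
$$e=-\frac{A\,(9+26A^2-3A^4)}{2(1-A^2)}\le-\frac92A .\tag{5.8}$$

Substituting $\dot\alpha=e+2\eta\dot{\bar\delta}$ and $\dot Y$ into the equation for $p_1$ gives
$$(1-4|\eta|^2)(\dot\delta-A\dot{\bar\delta})=2e(\eta-A\bar\eta)-\tfrac A2(63+2A^2-A^4)\,\eta+2A^2(9-A^2)\,\bar\eta .$$
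Let the subscripts $+$ and $-$ denote real and imaginary parts. The solution is
$$\dot\delta_\pm=-\frac{A\,R(\pm A)}{1-4|\eta|^2}\,\eta_\pm,\qquad R(x)=\frac{9+26x^2-3x^4}{1-x^2}+\frac{63-36x+2x^2+4x^3-x^4}{2(1-x)} .\tag{5.9}$$

For $|x|<1$, the first fraction in $R$ is at least $9$ and the second is positive. For $A>0$ we have $\dot A=e+2(\eta_+\dot\delta_++\eta_-\dot\delta_-)$. Combining (5.8) and (5.9),
$$\dot A\le-\frac92A-\frac{18A|\eta|^2}{1-4|\eta|^2}=-\frac92\,\frac{A}{1-4|\eta|^2}.\tag{5.10}$$
At $A=0$ both $\dot\alpha$ and $\dot\delta$ vanish, so (5.10) holds there too. In particular, $A(s)\le A(0)\,\mathrm e^{-9s/2}$ for every initial condition.

### 5.3 Convergence

Since $A\le A(0)<1$, the values $R(\pm A)$ remain bounded. By (5.4), the balanced frame moves with speed
$$|\dot h|\le|\dot\gamma|\le\frac{|\dot\delta|}{1-A}.$$
Comparing (5.9) with (5.10) gives $|\dot h|\le C|\dot A|$, where $C$ depends only on $A(0)$. Thus $h$ travels a finite distance, and its distance from its limit is at most $CA$.

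Next, $s\to\infty$ as $\tau\to\infty$. Because $h$ stays in a compact set, $u_0$ in a fixed frame is comparable to $\mathrm ds/\mathrm d\tau$. If $s$ were bounded, the first line of (5.3) would keep $p_0$ bounded. Then $u_0\ge1/p_0$ would bound $\mathrm ds/\mathrm d\tau$ from below, a contradiction.

Work now in the limiting frame, whose Euclidean metric defines $G$. There $\gamma$ and $\alpha$ are $\mathrm O(\mathrm e^{-9s/2})$. The ratios $x_m=p_m/p_0$ have modulus at most one, so (5.3) gives
$$\frac{\dot p_0}{p_0}=6+\mathrm O(\mathrm e^{-9s/2}),\qquad \dot x_3=-\frac{27}2x_3+\mathrm O(\mathrm e^{-9s/2}).$$
Therefore $p_0$ is comparable to $\mathrm e^{6s}$, and $x_3=\mathrm O(\mathrm e^{-9s/2})$. By (5.6), $x_1$ and $x_2$ obey the same bound.

It follows that $u_0p_0=1+\mathrm O(\mathrm e^{-9s})$, and hence $\partial_\tau p_0=6+\mathrm O(p_0^{-3/2})$. So $p_0=6\tau+\mathrm O(1)$ and $x_m=\mathrm O(\tau^{-3/4})$ for $m\ne0$. This proves (5.1).

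### 5.4 Higher loops

The $n$-loop contribution to $\mathrm dP/\mathrm d\ell$ is $T^n$ times a function of $P$ of degree $1-n$. In the variables $x_m$ and $g=T/p_0$, higher loops thus add terms of order $g$ to $\dot x_m$, and of order $g^2$ to $\dot g$.

The surface $P\propto G^3$, $g=0$ consists of fixed points. Linearizing (5.3) shows that it attracts in every transverse direction, at rates $9/2$, $27/2$ and $6$ for $x_2$, $x_3$ and $g$. These rates correspond to decay as $\ell^{-3/4}$, $\ell^{-9/4}$ and $\ell^{-1}$.

For any positive initial $P$ and sufficiently small $T$, the trajectory follows the one-loop solution into a neighborhood of this surface, and then converges to it. Higher loops shift the non-universal metric $G$ and add relative corrections of order $\ln\ell/\ell$.

Since $a$ does not run, $\omega_k^2=aP_\tau(k)[1+\mathrm O(g)]$, with $\tau$ evaluated at the scale $|k|$. Inserting (5.1) gives the first part of (1.2).

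## 6. Damping of the phonon

### 6.1 Three-phonon processes

The linewidth is $\Gamma_k=-a\,\mathrm{Im}\,\Sigma/2\omega_k$. From (4.1),
$$\Gamma_k=\frac{\pi aT}{16}\int_q\frac{V_3^2}{P(q)P(r)}\sum_\pm\delta\big(\omega_k-|\Omega_\pm|\big),\tag{6.1}$$
where $P$ is the running stiffness. By Section 5, we may take $P=b|k|^6$ at long distances.

In this section $k,q,r$ denote lengths. Evaluating (3.6) for isotropic $P$ gives
$$V_3^2=\tfrac94\,b^2w^2D^2,\qquad D=(k^2-q^2)(q^2-r^2)(r^2-k^2).\tag{6.2}$$

Set $k=1$ and use $\mathrm d^2q=2qr\,\mathrm dq\,\mathrm dr/|w|$. There is one decay channel, $q^3+r^3=1$, and there are two absorption channels. Rescale each triangle of wave vectors to have sides $(x,y,1)$, with $x^3+y^3=1$. The decay channel then has weight $1$, and the absorption channels have weights $x$ and $y$. We find
$$\frac{\Gamma_k}{\omega_k}=\frac{9\mathcal I}{128\pi}\,\frac Tb,\qquad \mathcal I=\int \mathrm dx\,\mathrm dy\;\delta(1-x^3-y^3)\,(1+x+y)\,\frac{|w|D^2}{x^5y^5},\tag{6.3}$$
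where $|w|$ is twice the area of the triangle.

In terms of $t=x+y$, the resonance condition implies
$$xy=\frac{t^3-1}{3t},\qquad (x-y)^2=\frac{4-t^3}{3t},\qquad (1-x^2)(1-y^2)=\frac{(t-1)^3\left[(t+1)^3-2\right]}{9t^2}.$$
Heron's formula for $|w|$ now gives
$$\mathcal I=\frac13\int_1^{4^{1/3}}\mathrm dt\;\frac{t(t+1)(t-1)^2\left[(t+1)^3-2\right]^2}{(t^2+t+1)^5}\sqrt{(t+1)(t^2+t+4)(4-t^3)} .\tag{6.4}$$
This integral is finite and positive. A two-point Gauss rule for the weight $(t-1)^2(4^{1/3}-t)^{1/2}$, evaluated by hand, gives $\mathcal I\approx0.025$.

Substituting $b\simeq3T\ell/2\pi$ into (6.3) completes the derivation of (1.2). Because $\mathcal I$ is small, two-loop damping may compete with (6.3) until $T/b$ is quite small.

### 6.2 Other sources of damping

The remaining contributions are suppressed by powers of $k$.

The dissipative terms of [4] give $k^6$. The $a'$ vertex is proportional to $\omega_k\omega_q\omega_r$, which has degree nine, whereas $V_3$ has degree eight. It is also out of phase with $V_3$. It therefore gives $k^5$, up to a logarithm. This exceeds $k^6$, in agreement with the instability found in [4], but it is not the leading effect.

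If energy is conserved, heat relaxes at a rate $D_{\rm th}k^2\gg\omega_k$. The phonon is then isothermal, and its thermoelastic damping is of order $\omega_k^2/D_{\rm th}k^2\sim k^4$, up to a logarithm.

The finite lifetimes of phonons with $q\gg k$ do not enhance the rate either. Dipole and quadrupole conservation put three gradients into the continuity equation for the density. The leading term of the current proportional to $|\chi_q|^2$ would be odd in $q$, so it vanishes and a fourth gradient is needed. These phonons thus contribute
$$\sim k^8\int \mathrm d^2q\;q^{-4}\min\left(\frac1{kq^2},\frac1{\Gamma_q}\right),$$
which is dominated by $q\sim k$, as in (6.1).

## 7. Shear fluctuations and density correlations

The pole (1.2) appears in correlators of invariants, such as cell areas, at fixed label wave vector. Observables in physical space also depend on the local shear $F$, which is not invariant.

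At leading logarithmic order, $F$ is a product of independent shears, one for each shell of wave numbers. As in Section 4.3, the generator of this random walk is the operator in (4.4). In the isotropic regime it acts on powers of a vector as
$$\frac{\mathrm d}{\mathrm ds}\langle|k|^n\rangle=\frac{n(n+2)}8\langle|k|^n\rangle,\qquad \mathrm ds=\frac16\,\mathrm d\ln b .\tag{7.1}$$
By isotropy the increments of $\ln|k|$ are independent. Equation (7.1) then says that their sum is Gaussian, with mean $s/4$ and variance $s/4$. This is geometric Brownian motion on $\mathrm{SL}(2,\mathbb R)$, studied in another setting in [9].

Since $F^{-\mathsf T}=\epsilon F\epsilon^{-1}$, bond vectors obey the same law. In a periodic system of size $L$, neighboring particles $i,j$ therefore satisfy
$$\langle|X_i-X_j|^n\rangle\propto(\ln L)^{n(n+2)/48}.\tag{7.2}$$

Now consider the density correlator $C(K,t)$ at a physical wave vector with $|K|L\gg1$. Modes with $1/L<q\ll|K|$ act as a static, locally uniform shear $S$. They change the label wave vector to $S^{\mathsf T}K$, and so change the frequency by the factor $|S^{\mathsf T}K|^3/|K|^3$. They do not change the spectral weight, since $\psi$ is white noise independent of $X$. At leading logarithmic order,
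$$\frac{C(K,t)}{C(K,0)}=\big\langle\cos\big(\omega_Kt\,\mathrm e^{3Z}\big)\big\rangle_Z,\qquad \langle Z\rangle=\mathrm{Var}\,Z=\frac s4,\qquad s=\frac16\ln\frac{b(1/L)}{b(K)},\tag{7.3}$$
with $Z$ Gaussian. The line shape is lognormal. Its second moment is $\omega_K^2\mathrm e^{6s}=a\,b(1/L)|K|^6$, as required by the sum rule (4.6).

For $s\ll1$, equation (7.3) becomes
$$\frac{C(K,t)}{C(K,0)}\simeq\cos(\omega_Kt)\,\exp\left[-\frac{9aT}{32\pi}\ln(|K|L)\,|K|^6t^2\right].\tag{7.4}$$
Density correlations thus decay with $z=3$ scaling, and do so much faster than the phonon itself.

## 8. Outlook

Generic centrosymmetric crystals with quadrupole conservation flow, at low temperature, to a weakly coupled and isotropic theory. Its frequency and linewidth are given by (1.2). The predictions (6.3) and (7.4) do not require $b$ to have run appreciably, so they could be tested in models like (2.6) at moderate sizes. We have performed no simulations.

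Two classes of crystals remain open. Without an inversion center, the term linear in $\nu$ is allowed and is relevant by power counting.

When $P$ vanishes along lines, as in the $\zeta=0$ model simulated in [4], the loop expansion is not controlled. The one-loop flow does move away from this boundary. For sixfold symmetry, (5.3) gives exactly $p_3/p_0\propto p_0^{-9/4}$, so the zero lines are lifted. This suggests that the $\zeta=0$ model also reaches (1.2), and that the broad density spectra seen in [4] partly reflect the dephasing (7.3). We have not established either suggestion.
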